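\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\gr}{gr}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\vspace{.1in}}
\newcommand{\step}[1]{\par\vspace{.15in}\noindent{\bf #1}}

\begin{document}

\title{Versal Deformations of Formal Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

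Let $k$ be a field, $S$ a $k$-scheme of finite type, and $(R,\fn)$ the
completed local ring of $S$ at a point $s\in S(k)$. The germ $(S,s)$ may have
any dimension and any singularities. For a scheme $X$ of finite type over $S$,
denote by $\cL_R(X)$ the $k$-scheme of formal sections $\Spec R\to X$, that
is, the limit of the Weil restrictions to $k$ of the schemes
$X\times_S\Spec R/\fn^i$. Maps into a $k$-scheme $X$ are treated as sections
of $X\times S$. In this way $R=k[[t]]$ gives the scheme $\cL(X)$ of formal
arcs. We fix $\gamma\in X(R)$ and study its formal neighborhood
$\cL_R(X)_\gamma$. For $0\le\nu\le\infty$, let $D^\nu$ be the product of $\nu$
copies of $D=\Spf k[[z]]$.

Say that $\gamma$ is {\it unobstructed} at a point $\fp\in\Spec R$ if, for
every surjection $A'\to A$ of finite-dimensional local $k$-algebras with
residue field $k$, each point of $X(A\otimes_k R_\fp)$ which reduces to
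$\gamma$ lifts to $X(A'\otimes_k R_\fp)$. This holds, for instance, if
$X\to S$ is smooth at $\gamma(\fp)$. Our main result determines exactly when
$\cL_R(X)_\gamma$ has a finite-dimensional model.

\begin{thm}\label{main}
The following conditions are equivalent.

(i) There are a $k$-scheme $Y$ of finite type, a point $y\in Y(k)$, and
$\nu\le\infty$, such that
$$\cL_R(X)_\gamma\cong Y_y\times D^\nu .$$

(ii) For some $\nu\le\infty$, the formal scheme $\cL_R(X)_\gamma$ is
isomorphic to the zero locus of finitely many functions on $D^\nu$.

(iii) $\gamma$ is unobstructed at every non-closed point of $\Spec R$.

\noindent
If they hold, there is an $m$ such that
$\cL_R(X)_{\gamma'}\cong\cL_R(X)_\gamma$ for all $\gamma'\in X(R)$ congruent
to $\gamma$ modulo $\fn^m$.
\end{thm}

In particular, a formal germ of any dimension which meets the singular locus
of a variety only at its closed point has a finite-dimensional algebraic
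model. Of course, $\nu=\infty$ whenever the tangent space at $\gamma$ is
infinite-dimensional.

For arcs, (iii) says that the generic point of $\gamma$ lands in the smooth
part of $X$ (see Remark \ref{field}). In that case the implication
(iii) $\Rightarrow$ (i) is the theorem of Grinberg and Kazhdan [GK], extended
from $\C$ to all fields by Drinfeld [Dr]. Its converse is due to Chiu, de
Fernex, and Docampo [CFD]. There are versions for formal schemes [BS], for arcs
with arbitrary residue field [Ch], and for families of arcs [Ng], [Bo], [HW];
we do not pursue those directions. All of this work concerns series in one
variable, and the decompositions constructed since [Dr] rest on Weierstrass
division. In several variables it is no longer enough that the generic point of
$\gamma$ be smooth, and it is not necessary that all non-closed points be
smooth (Example 2). Note also that (ii) $\Rightarrow$ (i) is a special property
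of spaces of maps: a hypersurface in $D^\infty$ need not have any smooth factor
(see [CH]).

Our second result concerns arcs, and gives the optimal size of the model. Let
$X$ be a $k$-scheme of finite type and pure dimension $n$. Let $d$ be the order
along an arc $\gamma$ of the Jacobian ideal ${\rm Fitt}_n\,\Omega_X$. We assume
$0<d<\infty$, so that $\gamma$ starts at a singular point but does not stay in
the singular locus. Put
$$e(n,d)=\begin{cases} nd-1 & \text{if $d\ne0$ in $k$,}\\
nd & \text{if $d=0$ in $k$.}\end{cases}$$

\begin{thm}\label{arcs}
(i) We have $\cL(X)_\gamma\cong Y_y\times D^\infty$, where $Y$ is of finite
type, and $Y_y$ is defined by at most $d$ equations in at most $e(n,d)$
variables.

(ii) Up to isomorphism, $\cL(X)_\gamma$ depends only on $\gamma$ modulo
$t^{d+1}$.

(iii) For every field $k$, every $n\ge2$, and every $d\ge1$, there is a pair
$(X,\gamma)$ for which none of the numbers $d$, $e(n,d)$, $d+1$ in (i) and (ii)
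can be lowered.

(iv) The decomposition never holds for henselizations. That is, the henselized
local ring of $\cL(X)$ at $\gamma$ is not $k$-isomorphic to a henselized local
ring of $Y\times\A^\infty$, for any $Y$ of finite type.
\end{thm}

For comparison, the model in [Dr] is built from $\gamma$ modulo $t^{2d}$. Over
a perfect field, [CFD] shows that its embedding dimension is $2nd$, which is
the best earlier bound known to us, and that its embedding codimension is at
most $d$. Ng\^o [Ng] expected the henselian statement to be false in general,
and found an obstruction to it for the curve $xy=0$. Part (iv) shows that it
fails at every arc with $0<d<\infty$.

As in [GK], the smooth factor comes from flows whose time parameter is a
function on the source. The main new ingredient is a replacement for the
Weierstrass polynomial of [Dr]: we use the characteristic polynomial of an
element of $R$ acting on a family of obstruction spaces. The other tools are
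classical. They are Tougeron's form of Newton's method [To], a Kuranishi slice,
the splitting of smooth factors by higher derivations (Zariski, Lipman, Nagata;
see [CH]), and the stability of exact sequences under adic perturbation
(cf.\ [Ei]). The algebraicity of $Y$ is an analogue of Elkik's theorem on
isolated singularities [El], and we obtain it by Artin's method in the form
given in [CJ].

Section 2 contains the lemma on characteristic polynomials. Theorems
\ref{main} and \ref{arcs} are proved in Sections 3 and 4, and Section 5 gives
examples.

\vspace{.1in}

\noindent
{\bf Conventions.} Unmarked tensor products are over $k$. As in [Dr], a
{\it test-ring} is a local $k$-algebra $A$ with residue field $k$ and nilpotent
maximal ideal $\fm_A$. We call it {\it finite} if $\dim_kA<\infty$. Formal
neighborhoods are functors on all test-rings. Thus $D^\nu(A)$ is the product of
$\nu$ copies of $\fm_A$, a function on $D^\nu$ is a morphism to $D$, and
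$\cL_R(X)_\gamma(A)$ is the set of points of $X(A\hot R)$ reducing to $\gamma$.

A closed subspace $V$ of a finitely generated $R$-module is topologically a
product of at most countably many copies of $k$. For a vector space $M$, the
completed tensor product $M\hot V$ is the corresponding product of copies of
$M$. Exact sequences of such spaces $V$ and continuous linear maps split
topologically, so they remain exact after applying $M\hot-$.

\section{Complexes Depending on Parameters}

By a {\it base} we mean a complete Noetherian local $k$-algebra $(B,\fm)$ with
residue field $k$. Write $B_i=B/\fm^i$. Call a $B$-module $K$ {\it pro-free} if
$K=\varprojlim K/\fm^iK$ and each $K/\fm^iK$ is flat (equivalently, free) over
$B_i$. For example, a vector space $V$ gives a pro-free module
$V_B=\varprojlim B_i\otimes V$. We denote reduction modulo $\fm$ by a bar. If
$K$ is pro-free, every linear map $V\to\bar K$ lifts to a $B$-linear map
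$V_B\to K$. A map of pro-free modules which is bijective modulo $\fm$ is
bijective.

\begin{lemma}\label{cayley}
Let $K^0\stackrel{J}{\to}K^1\stackrel{G}{\to}K^2$ be a complex of pro-free
$B$-modules, and let $h$ be an endomorphism of this complex. Assume that
$\ker\bar G/{\rm im}\,\bar J$ has finite dimension $\mu$, and that $h$ acts on
it nilpotently. Then there are a monic polynomial $\chi\in B[Z]$ with
$\bar\chi=Z^\mu$, and a $B$-linear map $\rho:K^1\to K^0$, such that
$$\chi(h)\,w=J\rho\,w\qquad\mbox{for all } w\in\ker G.$$
\end{lemma}

\begin{pf}
Choose decompositions of vector spaces
$$\bar K^0=\ker\bar J\oplus Q,\quad \ker\bar G=\bar JQ\oplus H,\quad
\bar K^1=\ker\bar G\oplus P,\quad \bar K^2=\bar GP\oplus P'.$$
Lift the inclusions of $Q,H,P,P'$ to maps from $Q_B,H_B,P_B,P'_B$. Then $G$ is
injective on $P_B$, and $K^2=GP_B\oplus P'_B$. After subtracting a map
$H_B\to\fm P_B$ from the lift of $H$, we may assume that $GH_B\subset P'_B$.
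Similarly, $J$ is injective on $Q_B$, and $K^1=JQ_B\oplus H_B\oplus P_B$. It
follows that $\ker G\subset JQ_B\oplus H_B$.

Write the projections of $K^1$ onto its first two summands as $J\rho_0$ and
$\pi$, where $\rho_0:K^1\to K^0$. Let $\theta$ be the endomorphism $\pi h$ of
$H_B\cong B^\mu$, and define $\rho_{j+1}=h\rho_j+\rho_0h\theta^j\pi$. We claim
that
$$h^jw=J\rho_jw+\theta^j\pi w\qquad\mbox{for } w\in\ker G .$$
This is true for $j=0$. If it is true for $j$, then $\theta^j\pi w$ lies in
$\ker G$, and so does $h\theta^j\pi w$. Applying the case $j=0$ to the latter
element gives the claim for $j+1$.

Let $\chi=\sum\chi_jZ^j$ be the characteristic polynomial of $\theta$, and put
$\rho=\sum\chi_j\rho_j$. The required identity follows from the
Cayley--Hamilton theorem. Finally, $\bar\theta$ is the map induced by $h$ on
$\ker\bar G/{\rm im}\,\bar J$, so $\bar\chi=Z^\mu$.
\end{pf}

What matters below is that $\bar\chi$ does not depend on $B$.

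\section{Proof of Theorem \ref{main}}

Clearly (i) implies (ii). Steps 1 and 2 show that (ii) implies (iii). In Steps
3--7 we assume (iii), and prove (i) together with the last assertion of the
theorem.

We may assume that $S$ is affine, and that $X\subset\A^N_S$ is defined by
equations $f=(f_1,\dots,f_l)$. Let $J(x)$ be the Jacobian matrix of $f$ at $x$.
Denote the kernel and the cokernel of $J(\gamma):R^N\to R^l$ by $T$ and $C$.
Thus $T$ is the tangent space of $\cL_R(X)$ at $\gamma$. A {\it deformation}
over a base $B$ is a vector $x\in R_B^N$ with $f(x)=0$ and $\bar x=\gamma$.

\step{Step 1: Obstructions.}
Let $R'$ be a ring of fractions of $R$. Let $A'\to A$ be a surjection of finite
test-rings whose kernel $M$ satisfies $\fm_{A'}M=0$; every surjection of finite
test-rings is a composite of such. Let $x\in X(A\otimes R')$ reduce to
$\gamma$, and lift it to a vector $x'\in(A'\otimes R')^N$. The class
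$$\ob(x)\in M\otimes(C\otimes_RR')$$
of $f(x')$ does not depend on $x'$. It vanishes if and only if $x$ lifts to
$X(A'\otimes R')$, and then the lifts form a torsor under
$M\otimes(T\otimes_RR')$. The vanishing of $\ob(x)$ can be checked at the
primes of $R'$. Hence (iii) implies that all obstructions vanish for
$R'=R[1/h]$, whenever $h\in\fn$.

\begin{lemma}\label{rank}
Suppose that $\cL_R(X)_\gamma$ is isomorphic to the zero locus of $c$ functions
on $D^\nu$, and let $R'=R$. Then the coefficients of $\ob(x)$ in any basis of
$M$ span a subspace of $C$ of dimension at most $c$.
\end{lemma}

\begin{pf}
Lift $x$ to a point of $D^\nu(A')$. The values of the $c$ functions at this
point span a subspace $M_0\subset M$. Then $x$ lifts to a deformation over
$A'/M_0$, so $\ob(x)\in M_0\otimes C$.
\end{pf}

\step{Step 2: Condition (ii) implies (iii).}
Assume that (ii) holds with $c$ functions. Let $\fp\ne\fn$ be a prime, and pick
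$h\in\fn\setminus\fp$. Let $v_1,\dots,v_r$ generate the $R$-module $T$. We
construct, degree by degree, a solution of $f=0$ of the form
\begin{equation}\label{spray}
\sigma=\gamma+\sum z_iv_i+\dots\ \in\ R[1/h][[z_1,\dots,z_r]]^N .
\end{equation}

Suppose that $\sigma$ has been found modulo $(z)^j$, where $j\ge2$. Let
$\sum_{|\alpha|=j}z^\alpha\omega_\alpha$, with $\omega_\alpha\in C[1/h]$, be
the obstruction to the next step. For large $m$, the vector $\sigma(h^mz)$ is
the image of a deformation $\tau$ over $k[z]/(z)^j$. Indeed, rescaling $z$
first clears the denominators, and then kills the coefficients of $f(\tau)$,
which are $h$-power torsion. The coefficients $\omega'_\alpha\in C$ of
$\ob(\tau)$ map to $h^{mj}\omega_\alpha$.

Take $c+1$ copies $z^{(0)},\dots,z^{(c)}$ of the variables $z$, and consider
the deformation
$$\tau(z^{(0)}+hz^{(1)}+\dots+h^cz^{(c)})$$
modulo terms of degree $j$. The coefficient of $(z^{(i)})^\alpha$ in its
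obstruction is $h^{ij}\omega'_\alpha$. By Lemma \ref{rank}, these $c+1$
elements are linearly dependent over $k$. Since $h\in\fn$, it follows that a
power of $h$ kills $\omega'_\alpha$. So $\omega_\alpha=0$, and (\ref{spray})
exists.

Let $A$ be a finite test-ring. Every $x\in X(A\otimes R_\fp)$ reducing to
$\gamma$ equals $\sigma(\zeta)$ for some $\zeta\in(\fm_A\otimes R_\fp)^r$. This
follows by induction on $\dim A$ from the torsor property in Step 1, because
the $v_i$ generate $T_\fp$. Since $\zeta$ lifts along any surjection $A'\to A$,
so does $x$. This proves (iii).

\begin{rmk}\label{field}
{\em Suppose that $R_\fp$ is a field $K$, and that $\gamma$ is unobstructed at
$\fp$. Integrating a basis of $T_\fp$ as in (\ref{spray}), we get a map from
the completed local ring of $X_K$ at $\gamma$ to a power series ring over $K$,
which is bijective on cotangent spaces. Such a map is an isomorphism. So in
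this case being unobstructed is the same as being smooth.}
\end{rmk}

\step{Step 3: Free vectors.}
From now on we assume (iii). Call $v\in T$ {\it free} if, for every base $B$
and every deformation $x$ over $B$, there is a deformation $\sigma$ over
$B[[z]]$ with
$$\sigma|_{z=0}=x,\qquad \partial_z\sigma|_{z=0}\equiv v\pmod\fm .$$
Let $T'$ be the set of free vectors. Given $v_1,\dots,v_r\in T'$, we can apply
the definition successively to $B$, $B[[z_1]]$, and so on. This extends $x$ to
a deformation $\sigma$ over $B[[z_1,\dots,z_r]]$ with
\begin{equation}\label{multi}
\partial_{z_i}\sigma|_{z=0}\equiv v_i\pmod\fm .
\end{equation}
For any $a_1,\dots,a_r\in R$ we may substitute $z_i=a_iz$ in $\sigma$.
Therefore $T'$ is an $R$-submodule of $T$.

\begin{lemma}\label{free}
The space $T/T'$ is finite-dimensional.
\end{lemma}

\begin{pf}
Let $\fp\ne\fn$ be a prime. By prime avoidance, there is an
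$h\in\fn\setminus\fp$ lying in no non-maximal associated prime of $C$. The
kernel of $C\to C[1/h]$ then has finite dimension $\mu$. We will show that
$h^{2\mu}T\subset T'$. This gives $(T/T')_\fp=0$, and hence the lemma.

Fix a deformation $x$ over a base $B$, and write $J=J(x):R_B^N\to R_B^l$. Let
$K^2$ be the $\fm$-adic completion of $(\coker J)[1/h]$. Then $K^2/\fm^iK^2$ is
the cokernel $C_i$ of $J$ over the ring $B_i\otimes R[1/h]$. For
$v\in T[1/h]$, the vector $x+\epsilon v$ solves $f=0$ over
$B_i[\epsilon]/(\epsilon^2,\epsilon\fm)\otimes R[1/h]$. By Step 1, this
solution lifts to $B_i[\epsilon]/(\epsilon^2)\otimes R[1/h]$. In other words,
$v$ lifts to the kernel of $J$ over $B_i\otimes R[1/h]$. This says that
${\rm Tor}_1^{B_i}(C_i,k)=0$. So $C_i$ is flat over $B_i$, and $K^2$ is
pro-free.

Apply Lemma \ref{cayley} to the complex
$R_B^N\stackrel{J}{\to}R_B^l\stackrel{G}{\to}K^2$, where $G$ is the natural
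map, and to multiplication by $h$. Put $q=\chi(h)\in R_B$. Then
$\bar q=h^\mu$, and $qw=J\rho w$ whenever $Gw=0$. Note that $q$ is a unit in
each $B_i\otimes R[1/h]$, so it acts invertibly on $K^2$.

Let $v\in T$, and put $u_1=qv-\rho Jv$. Then $Ju_1=0$. Since
$Jv\in\fm R_B^l$ and $\rho$ is $B$-linear, we have $\bar u_1=h^\mu v$. We look
for a deformation over $B[[z]]$ of the form
$$\sigma=x+q\,(u_1z+u_2z^2+\dots),\qquad u_j\in R_B^N .$$
Let $j\ge2$, and suppose that $u=u_1z+\dots+u_{j-1}z^{j-1}$ satisfies
$f(x+qu)\equiv0$ modulo $z^j$. By Taylor's formula, $f(x+qu)-qJu$ is divisible
by $q^2$. So the coefficient of $z^j$ in $f(x+qu)$ has the form $q^2w$, with
$w\in R_B^l$. By Step 1, over $R[1/h]$ our solution lifts from $B_i[z]/(z^j)$
to $B_i[z]/(z^{j+1})$. This means that $q^2w$ vanishes in $C_i$, for every $i$.
Hence $G(q^2w)=0$, and so $Gw=0$. Set $u_j=-\rho w$. Then $qJu_j+q^2w=0$, which
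is the condition needed to continue.

The resulting $\sigma$ has $\partial_z\sigma|_{z=0}=qu_1\equiv h^{2\mu}v$
modulo $\fm$. Thus $h^{2\mu}v$ is free.
\end{pf}

\step{Step 4: A slice.}
Let $u_1,\dots,u_e$ be a basis of a complement to $T'$ in $T$. Let
$P\subset R^l$ be a closed complement to $J(\gamma)R^N$. Solving degree by
degree, we find a series
$$x(b)=\gamma+\sum b_iu_i+\dots\ \in\ R[[b_1,\dots,b_e]]^N$$
such that all coefficients of $f(x(b))$ lie in $P$. Identify $P$ with a product
of copies of $k$. The coordinates of $f(x(b))$ generate an ideal
$I\subset(b)^2$ of $k[[b]]$. Let $g_1,\dots,g_c$ be a minimal set of generators
of $I$, and write
$$f(x(b))=\sum_{j=1}^cg_j(b)\,p_j(b),\qquad p_j\in P[[b]].$$
The coordinates of $f(x(b))$ span $I/(b)I$, so the vectors $p_j(0)$ are
linearly independent in $P\cong C$. We record that
\begin{equation}\label{size}
e=\dim T/T',\qquad c\le\dim C .
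\end{equation}

For the rest of this section $B=k[[b]]/I$, so that $x(b)$ is a deformation over
$B$. Choose generators $v_1,\dots,v_r$ of $T'$, and extend $x(b)$ to a
deformation over $B[[z_1,\dots,z_r]]$ satisfying (\ref{multi}). Lifting its
coefficients, we get $\sigma\in R[[b,z]]^N$ and $p_j\in R[[b,z]]^l$ with
\begin{equation}\label{family}
f(\sigma(b,z))=\sum_{j=1}^cg_j(b)\,p_j(b,z),
\end{equation}
where $\sigma(b,0)=x(b)$, $p_j(b,0)=p_j(b)$, and
$\partial_{z_i}\sigma(0,0)=v_i$.

\step{Step 5: Moving the base point.}
On free $R$-modules we use the ultrametric norm $2^{-{\rm ord}}$, where ord is
the $\fn$-adic order. Non-zero vectors of $k^e$ and $k^c$ have norm $1$, and
direct sums carry the maximum norm. Choose a closed complement $W\subset R^r$
to the kernel of $(v_1,\dots,v_r):R^r\to T'$, such that each $w\in W$ has the
least norm in its coset. To get one, lift a homogeneous basis of a graded
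complement to the initial forms of the kernel, and take the closed span.

For $\zeta\in\fn R^r$, put $\gamma_\zeta=\sigma(0,\zeta)\in X(R)$. Consider the
sequence
\begin{equation}\label{seq}
0\longrightarrow k^e\oplus W\stackrel{\alpha_\zeta}{\longrightarrow}
R^N\oplus k^c\stackrel{\beta_\zeta}{\longrightarrow}R^l,
\end{equation}
where
\begin{align*}
\alpha_\zeta(a,w)&=\sum a_i\,\partial_{b_i}\sigma(0,\zeta)
+\sum w_i\,\partial_{z_i}\sigma(0,\zeta)\ \in R^N,\\
\beta_\zeta(\delta,\lambda)&=J(\gamma_\zeta)\,\delta-\sum\lambda_j\,p_j(0,\zeta).
\end{align*}
Differentiating (\ref{family}) shows that $\beta_\zeta\alpha_\zeta=0$. Also,
$\alpha_0$ is a bijection onto $T$, and
\begin{equation}\label{close}
|(\alpha_\zeta-\alpha_0)\eta|\le|\zeta|\,|\eta|,\qquad
|(\beta_\zeta-\beta_0)\xi|\le|\zeta|\,|\xi| .
\end{equation}

There is a constant $L\ge1$ with the following two properties:

(a) $|\eta|\le L\,|\alpha_0\eta|$ for all $\eta$;

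(b) for every $\xi$ there is an $\eta$ with
$|\xi-\alpha_0\eta|\le L\,|\beta_0\xi|$.

\noindent
Indeed, for $\eta\in W$ and for $\xi\in R^N$ these follow from the Artin--Rees
lemma, applied to $T'\subset R^N$ and to $J(\gamma)R^N\subset R^l$. For the
remaining cases, note that a finite-dimensional subspace of a finitely
generated $R$-module $E$ meets $\fn^iE$ trivially for large $i$. Apply this to
the span of the $u_i$ in $R^N/T'$, and to the span of the $p_j(0)$ in $C$. We
see that $|\alpha_0\eta|$ is bounded away from zero for $\eta\notin W$, and
that $|\beta_0\xi|$ is bounded away from zero for $\xi\notin R^N$. Since all
norms are at most $1$, this proves (a) and (b).

\begin{lemma}\label{exact}
If $|\zeta|<1/L$, then (\ref{seq}) is exact, and
$|\eta|\le L\,|\alpha_\zeta\eta|$ for all $\eta$.
\end{lemma}

\begin{pf}
By (a) and (\ref{close}), we have $|\alpha_\zeta\eta|=|\alpha_0\eta|$. This
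gives the inequality. Now let $\beta_\zeta\xi=0$. Then
$|\beta_0\xi|\le|\zeta||\xi|$, so (b) gives an $\eta$ with
$|\xi-\alpha_0\eta|\le L|\zeta||\xi|$. By (a), $|\eta|\le L|\xi|$, and
therefore $|\xi-\alpha_\zeta\eta|\le L|\zeta||\xi|$. The vector
$\xi-\alpha_\zeta\eta$ again lies in $\ker\beta_\zeta$. Iterating, and summing
the resulting series, we find that $\xi\in{\rm im}\,\alpha_\zeta$.
\end{pf}

\begin{lemma}\label{nearby}
Let $\gamma'\in X(R)$ satisfy $|\gamma'-\gamma|\le\varepsilon<1/L^2$. Then
$\gamma'=\gamma_\zeta$ for some $\zeta$ with $|\zeta|\le L\varepsilon$.
\end{lemma}

\begin{pf}
Suppose that $|\zeta|\le L\varepsilon$, and that $\delta=\gamma'-\gamma_\zeta$
satisfies $|\delta|\le\varepsilon$. This is the case for $\zeta=0$. Both
$\gamma'$ and $\gamma_\zeta$ are zeros of $f$ within $\varepsilon$ of $\gamma$,
so Taylor's formula gives $|J(\gamma)\delta|\le\varepsilon|\delta|$. By (b) and
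(a), there is an $\eta$ with
$$|\delta-\alpha_0\eta|\le L\varepsilon|\delta|,\qquad|\eta|\le L|\delta|<1 .$$
The last inequality forces $\eta\in W$. Moreover,
$|\gamma_{\zeta+\eta}-\gamma_\zeta-\alpha_0\eta|\le L\varepsilon|\eta|$. Hence
$|\gamma'-\gamma_{\zeta+\eta}|\le L^2\varepsilon|\delta|$. Replace $\zeta$ by
$\zeta+\eta$, and repeat. The process converges because $L^2\varepsilon<1$.
\end{pf}

\step{Step 6: Splitting off the smooth factor.}
Let $F=\Spf B$. Let $\hat W$ be the functor $A\mapsto\fm_A\hot W$; it is
isomorphic to some $D^\nu$.

\begin{lemma}\label{product}
If $|\zeta|<1/L$, then $(a,w)\mapsto\sigma(a,\zeta+w)$ defines an isomorphism
$$\Phi_\zeta:F\times\hat W\to\cL_R(X)_{\gamma_\zeta}.$$
\end{lemma}

\begin{pf}
We prove bijectivity on $A$-points by induction on the order of nilpotency of
$\fm_A$. The case $A=k$ is trivial. Otherwise, let $M$ be the last non-zero
power of $\fm_A$, and let $x\in\cL_R(X)_{\gamma_\zeta}(A)$. The reduction of
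$x$ modulo $M$ has a unique preimage. Lift that preimage to a pair
$(a,w)\in D^e(A)\times\hat W(A)$. Then $g_j(a)\in M$, and
$$\delta=\sigma(a,\zeta+w)-x\ \in\ M\hot R^N .$$
Since $f(x)=0$ and $\fm_AM=0$, equation (\ref{family}) becomes
$$J(\gamma_\zeta)\,\delta=\sum g_j(a)\,p_j(0,\zeta).$$
The sequence (\ref{seq}) remains exact after applying $M\hot-$. Therefore all
$g_j(a)$ vanish, and $\delta=\alpha_\zeta\eta$ for a unique
$\eta\in M\hot(k^e\oplus W)$.

The other lifts are the pairs $(a,w)-\eta'$ with
$\eta'\in M\hot(k^e\oplus W)$. Passing to such a lift does not change $g_j(a)$,
and it replaces $\delta$ by $\delta-\alpha_\zeta\eta'$. So $(a,w)-\eta$ is the
unique preimage of $x$.
\end{pf}

Lemmas \ref{nearby} and \ref{product} prove the last assertion of the theorem.

\step{Step 7: Algebraization.}
It remains to show that $B$ is the completion of a local ring of a $k$-scheme
of finite type. We use two known results. The first is Popescu's form of the
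Artin approximation theorem.

\begin{lemma}\label{popescu} {\em [Po], [St, Tag 07QZ]}
Let $O$ be an excellent Noetherian local ring. A solution in $\hat O$ of a
finite system of polynomial equations over $O$ can be approximated, modulo any
power of the maximal ideal, by a solution in the henselization $O^h$.
\hfill$\Box$
\end{lemma}

\begin{lemma}\label{cdj} {\em [St, Tag 07XB]; cf.\ [CJ]}
Let $(B,\fm)$ be a base, and $B_0\subset B$ a finitely generated
$k$-subalgebra. There is a finitely generated $B_0$-algebra whose completion
$(B',\fm')$ at some maximal ideal admits an isomorphism of $B_0$-algebras
$B'/\fm'^2\cong B/\fm^2$, and an isomorphism of graded $k$-algebras
$\gr B'\cong\gr B$.
\hfill$\Box$
\end{lemma}

For a $k$-subalgebra $B_0\subset B$, let $O(B_0)$ be the local ring of
$\Spec B_0\times S$ at the point $(\fm\cap B_0,s)$. The ring $O(B)$ is
essentially of finite type over $B$, hence excellent, and its completion is
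$R_B$. Fix $0<\varepsilon<1/L^2$. By Lemma \ref{popescu}, we can approximate
$x(b)$ by a solution $x'\in X(O(B)^h)$, so closely that
$$x'\equiv\gamma'+\sum b_iu'_i\pmod{\fm^2},\qquad
|\gamma'-\gamma|\le\varepsilon,\quad|u'_i-u_i|\le\varepsilon .$$
By Lemma \ref{nearby}, $\gamma'=\gamma_\zeta$ with
$|\zeta|\le L\varepsilon<1/L$.

Henselization commutes with filtered colimits. So $x'$ comes from
$X(O(B_0)^h)$ for some finitely generated $B_0\subset B$. Take $B'$ as in Lemma
\ref{cdj}. The map $B_0\to B'$ induces a map $O(B_0)^h\to R_{B'}$. This gives a
deformation $x''$ of $\gamma_\zeta$ over $B'$, which agrees with $x'$ over
$B'/\fm'^2\cong B/\fm^2$. The $F$-component of $\Phi_\zeta^{-1}(x'')$ is a
local homomorphism $\psi:B\to B'$.

We compute $\psi$ on tangent spaces. Let ${\bf e}_i$ be the $i$-th basis vector
of $k^e$. Since $J(\gamma_\zeta)u'_i=0$, we have $u'_i=\alpha_\zeta\eta_i$ for
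a unique $\eta_i$. The tangent map of $\psi$ sends ${\bf e}_i$ to the
$k^e$-component of $\eta_i$. As $\alpha_0{\bf e}_i=u_i$, Lemma \ref{exact} and
(\ref{close}) give
$$|\eta_i-{\bf e}_i|\le L\,|u'_i-\alpha_\zeta{\bf e}_i|
\le L\max(\varepsilon,|\zeta|)<1 .$$
So this component is ${\bf e}_i$. Thus $\psi$ is bijective on cotangent spaces,
and hence surjective. Since $\gr B\cong\gr B'$, each surjection
$B/\fm^i\to B'/\fm'^i$ is a map between spaces of the same finite dimension.
Therefore $\psi$ is an isomorphism, and $F\cong Y_y$ with $Y$ of finite type.
Lemma \ref{product} with $\zeta=0$ now gives (i). Theorem \ref{main} is proved.

\begin{rmk}\label{minimal}
{\em In any decomposition $\cL_R(X)_\gamma\cong Y'_{y'}\times D^{\nu'}$, the
vectors tangent to the second factor are free. So $Y'_{y'}$ has embedding
dimension at least $\dim T/T'$, and the model constructed above is minimal.}
\end{rmk}

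\begin{rmk}
{\em Steps 1--6 apply to any complete Noetherian local $k$-algebra $R$ with
residue field $k$, and any $X$ of finite type over $R$. In that generality
Theorem \ref{main} holds with $Y_y$ replaced by the formal spectrum of a
base.}
\end{rmk}

\section{Proof of Theorem \ref{arcs}}

In this section $R=k[[t]]$, and we may assume that $X\subset\A^N$ is affine.

\step{Step 1: The size of the model.}
Choose $l=N-n$ equations $f_1,\dots,f_l$ of $X$ whose Jacobian matrix has a
maximal minor $\Delta$ of order $d$ along $\gamma$. We may assume that $\Delta$
is formed by the last $l$ columns. The scheme $X'=\{f=0\}$ is smooth of
dimension $n$ where $\Delta\ne0$, so it coincides with $X$ near every such
point of $X$. Let $\gamma'$ be an arc in $X$ with $\Delta(\gamma')\ne0$. For a
test-ring $A$, the scheme $\Spec A((t))$ has one point, and $A[[t]]$ embeds in
$A((t))$. Hence $\cL(X')_{\gamma'}=\cL(X)_{\gamma'}$. In Steps 1 and 2 we may
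therefore replace $X$ by $X'$. Then $\dim C=d$.

Let $\cO=k[x]/(f)$, and let $\fj\subset\cO$ be the ideal of maximal minors of
$J=J(x)$. By Cramer's rule, $\fj\,\cO^l\subset J\cO^N$. Cramer's rule also
gives vectors $\xi_1,\dots,\xi_n\in\fj\,\cO^N$ with $J\xi_i=0$, such that the
first $n$ coordinates of $\xi_i$ form the vector $\Delta\,{\bf e}_i$. Since
$\Delta(\gamma)$ generates $\fj(\gamma)=(t^d)$, the vectors
$\xi_i(\gamma)/\Delta(\gamma)$ form an $R$-basis of $T$. So the $\xi_i(\gamma)$
form a basis of $t^dT$.

Each $\xi_i$ extends to a solution of $f=0$ of the form
$$\sigma_i=x+z\,\xi_i+z^2\xi_{i,2}+z^3\xi_{i,3}+\dots,\qquad
\xi_{i,j}\in\fj\,\cO^N$$
(cf.\ [BT, Theorem 5.1]). Indeed, at each stage the error lies in
$\fj^2\cO^l\subset J(\fj\,\cO^N)$. Substituting an arbitrary deformation of
$\gamma$ for $x$, we see that $\xi_i(\gamma)$ is free. Thus $t^dT\subset T'$.

The velocity $\dot\gamma=\partial_t\gamma$ is free as well, because any
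deformation $x(t)$ extends to $x(t+z)$ (this symmetry is also used in [CH]). If
$d\ne0$ in $k$, then $\partial_t(\Delta(\gamma))$ has order $d-1$, so
$\dot\gamma\notin t^dT$ by the chain rule. In all cases we get
$\dim T/T'\le e(n,d)$. Part (i) now follows from Section 3 and (\ref{size}).

\step{Step 2: Finite determinacy.}
For $\phi\in tR$, the substitution $x\mapsto\sigma_i|_{z=\phi}$ defines a
continuous $R$-algebra endomorphism of $\cO[[t]]$. It is the identity modulo
$\phi$, hence an automorphism. For any $k$-algebra $A$, the set $\cL(X)(A)$
consists of the continuous $R$-algebra maps $\cO[[t]]\to A[[t]]$. So these
automorphisms act on the scheme $\cL(X)$.

Suppose that $\gamma'$ is an arc with $\delta=\gamma'-\gamma\in t^mR^N$, where
$m\ge d+1$. Then
$$J(\gamma)\delta\in t^{2m}R^l\subset J(\gamma)\,t^{2m-d}R^N,$$
and $2m-d\ge m+1$. So $\delta$ is congruent modulo $t^{m+1}$ to an element of
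$T\cap t^mR^N=t^mT$. That is,
$$\delta\equiv t^{m-d}\sum a_i\,\xi_i(\gamma)\pmod{t^{m+1}},\qquad a_i\in k .$$

Consider the automorphism given by $\sigma_i$ and $\phi=a_it^{m-d}$. It moves
any arc congruent to $\gamma$ modulo $t^m$ by $a_it^{m-d}\xi_i(\gamma)$, modulo
$t^{m+1}$. This is because $\fj$ has order $d$ along such an arc, so the terms
of degree at least $2$ in $z$ have order at least $2m-d$. The composite of
these $n$ automorphisms is the identity modulo $t^{m-d}$, and it takes $\gamma$
to an arc congruent to $\gamma'$ modulo $t^{m+1}$. Repeat the construction with
the new arc and $m+1$. The infinite composite converges to an automorphism
taking $\gamma$ to $\gamma'$. This proves (ii).

\step{Step 3: Sharpness.}
Put $m=2$ if ${\rm char}\,k\ne2$, and $m=3$ otherwise. Let
$$X=\{uw=x_1^m+\dots+x_{n-1}^m\}\subset\A^{n+1},\qquad
\gamma:\ (w,u,x)=(t^d,0,0).$$
For $k=\C$ and $d\le2$, these are the examples of [GK]. The Jacobian ideal has
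order $d$ along $\gamma$. We have $C=k[t]/(t^d)$, and $T$ consists of all
vectors $(\dot w,0,\dot x)$. We show that every free vector satisfies
\begin{equation}\label{sharp}
\dot x_i\in(t^d),\qquad\dot w\in(t^d,\,d\,t^{d-1}).
\end{equation}

Fix $i$. Let $p=b_0+b_1t+\dots+b_dt^d$ have indeterminate coefficients, and
write
$$p^m=\sum_{j<d}\phi_j(b)\,t^j+t^dU(b,t).$$
Setting $w=t^d$, $u=U$, $x_i=p$, and the other coordinates equal to zero, we
get a deformation over $k[[b]]/(\phi_0,\dots,\phi_{d-1})$. A free vector
$(\dot w,0,\dot x)$ lifts to a solution $(\tilde w,\tilde u,\tilde x)$ of the
linearized equation along this deformation. Reducing that equation modulo
$t^d$, we obtain an identity
$$U\tilde w+\sum_{j<d}\phi_j\psi_j=m\,p^{m-1}\tilde x_i$$
in $C[[b]]$, for some $\psi_j\in C[[b]]$. The terms of degree $m-1$ in $b$ give
$\dot x_i=0$ in $C$. The terms of degree $m$ give a polynomial identity
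\begin{equation}\label{leibniz}
\partial(p^m)=m\,p^{m-1}\ell(p).
\end{equation}
Here $\ell(p)$ is the part of $\tilde x_i$ linear in $b$, and
$\partial:k[t]\to C$ is the linear map with $\partial(t^j)=\psi_j(0)$ for
$j<d$, and $\partial(t^j)=t^{j-d}\dot w$ for $j\ge d$.

Subtract multiplication by $\ell(1)$ from $\ell$, and multiplication by
$m\ell(1)$ from $\partial$. This preserves (\ref{leibniz}) and the equality
$\partial(t^d)=\dot w$, so we may assume that $\ell(1)=0$. Differentiate
(\ref{leibniz}) with respect to $b_j$, where $0\le j\le d$. At $p=1$ we get
$\partial(t^j)=\ell(t^j)$. At $p=t$ we then get
$$\partial(t^{j+m-1})=(m-1)\,t^{j+m-2}\,\partial(t)+t^{m-1}\partial(t^j).$$
The formula $\partial(t^j)=j\,t^{j-1}\partial(t)$ holds for $j=0,1$. Since
$m\le3$, it follows by induction for all $j\le d$. The case $j=d$ completes the
proof of (\ref{sharp}).

Thus $\dim T/T'\ge e(n,d)$, and by Remark \ref{minimal} every model needs at
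least $e(n,d)$ variables. Next, $w=t^d$, $u=0$, $x=(p,0,\dots,0)$ is a
deformation over $k[b]/(b)^m$. The obstruction to lifting it to
$k[b]/(b)^{m+1}$ is $-p^m$, whose coefficients span $C$. By Lemma \ref{rank},
every model needs at least $d$ equations. Finally, the constant arc at the
singular point $0$ agrees with $\gamma$ modulo $t^d$. By Theorem \ref{main} and
Remark \ref{field}, it has no finite-dimensional model at all. This proves
(iii).

\step{Step 4: Henselizations.}
We return to the original $X$, with a full set of equations $f_1,\dots,f_l$.
Let $O$ be the henselized local ring of $\cL(X)$ at $\gamma$. The family of
arcs $\gamma(t+z)$ defines a homomorphism $O\to k[[z]]$. Put
$\Omega=\Omega_{O/k}\otimes_Ok[[z]]$. If $O$ were a henselized local ring of
$Y\times\A^\infty$, then $\Omega$ would be the direct sum of a finitely
generated module and a free module. In particular, we would have
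$\bigcap_iz^i\Omega=0$.

We compute $\Omega$ as in [FD]. Let $E=k[[z]]((t))/k[[z]][[t]]$. Identify the
differential of the $j$-th coefficient of $x_i(t)$ with
$t^{-j-1}{\bf e}_i\in E^N$. Differentiating the coefficients of $f(x(t))$, we
see that $\Omega$ is the cokernel of the transpose of $J(\gamma(t+z))$, acting
as a map $E^l\to E^N$.

Since $0<d<\infty$, the Smith normal form of $J(\gamma)$ has an entry $t^j$
with $j\ge1$. Substituting $t+z$ for $t$, we find that $E'=E/(t+z)^jE$ is a
direct summand of $\Omega$. Multiplication by $t$ is surjective on $E$, so
$E'/zE'=E/(z,t^j)E=0$. On the other hand, the substitution $t=-z$ maps $E'$
onto $k((z))/k[[z]]$. Thus $0\ne E'\subset\bigcap_iz^i\Omega$. This proves
(iv), and with it Theorem \ref{arcs}.

\section{Examples}

\noindent
{\bf Example 1.} Let $R=k[[t_1,\dots,t_m]]$ and
$X=\{u_1w_1+\dots+u_mw_m=g(x)\}$, where $g$ is a polynomial with $g(0)=0$. Let
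$\gamma$ be given by $w=t$, $u=0$, $x=0$. In any deformation over a test-ring
$A$, the $w_i$ form a coordinate system on $A[[t_1,\dots,t_m]]$. Given $w$ and
$x$, the equation can be solved for $u$ exactly when $g(x|_{w=0})=0$.
Successive division by $w_1,\dots,w_m$ gives one solution, and the others
differ from it by Koszul relations. So we can take $Y=\{g=0\}$ and $y=0$. The
case $m=1$ appears in [Dr].

\vspace{.1in}

\noindent
{\bf Example 2.} Let $X=\{uw=x^2\}$, with ${\rm char}\,k\ne2$. First take
$R=k[[t_1,t_2]]$ and $(w,u,x)=(t_1,0,0)$. The generic point of this germ is a
smooth point of $X$. However, $C=R/(t_1)$, and the obstruction to extending the
first-order deformation $x=\epsilon$ generates $C$. So the germ is obstructed
at the prime $(t_1)$, and it has no finite-dimensional model.

Now take $R=k[[t_1,t_2,t_3]]$ and $\gamma=(t_1^2,t_2^2,t_1t_2)$. This germ
sends a whole line to the vertex, and $C$ is infinite-dimensional. But $T$ is
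generated by $\partial_{t_1}\gamma$ and $\partial_{t_2}\gamma$, so
$\gamma(t_1+z_1,t_2+z_2)$ is a family of the form (\ref{spray}). As in Step 2
of Section 3, $\gamma$ is unobstructed at every point, and it does have a
finite-dimensional model.

\vspace{.1in}

\noindent
{\bf Example 3.} The model of an arc can vary continuously with the truncation
in Theorem \ref{arcs} (ii). Let $k=\C$ and $X=\{uw=g(x)\}$, where
$$g=x_1x_2(x_1-x_2)(x_1-x_3x_2)$$
is Whitney's family of four lines. Consider the birational morphism
$\A^4\to X$ given by
$$(w,x_1,x_2,x_3)\mapsto(w,\ w^3g(x),\ wx_1,\ wx_2,\ x_3).$$
The images $\gamma$ of the arcs in $\A^4$ along which $w$ has order $1$ are, by
definition, dense in the maximal divisorial set of the divisor $\{w=0\}$. As in
Example 1, $\cL(X)_\gamma\cong Y_y\times D^\infty$, where $Y=\{g=0\}$ and
$y=(0,0,\lambda)$, with $\lambda=x_3(\gamma(0))$. For $\lambda\ne0,1$, the
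tangent cone of $\cL(X)_\gamma$ consists of four hyperplanes in a pencil, with
cross-ratio $\lambda$. So the formal neighborhoods of general $\C$-points of a
maximal divisorial set need not be isomorphic to one another. This answers a
question recorded in the introduction of [Ch].

\end{document}
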